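# A short proof of the Kieburg–Zhang theorems on stable invariant random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieburg and Zhang classified the unitarily invariant stable laws on Hermitian matrices and described their domains of attraction through diagonal entries and eigenvalues. We give a short proof of their domain-of-attraction theorem that uses only characteristic functions and one averaging operator. It shows that the matrix, its diagonal and its eigenvalues always admit the same norming constants, as Kieburg and Zhang conjectured. The same argument covers Gaussian limits and real symmetric matrices. We also obtain their classification formula and their derivative principle by substitution into one classical identity.

## 1. Results

### Notation

Give $\mathrm{Herm}(N)$ the inner product $\operatorname{Tr}AB$ and the norm $|A|=(\operatorname{Tr}A^2)^{1/2}$. A random matrix, measure or function is *invariant* if unitary conjugation preserves it (in law, for a random matrix). On $\mathbb R^N$, *symmetric* means invariant under all permutations $x\mapsto x_\rho$ of the coordinates.

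Write $\delta(X)\in\mathbb R^N$ for the diagonal of $X$, and $\lambda(X)\in\mathbb R^N$ for its eigenvalues in uniformly random order. Put $\mathbf 1=(1,\dots,1)$. The characteristic function of $\xi$ is $\varphi_\xi$. Throughout, $U$ is a Haar unitary matrix independent of everything else.

For $0<\alpha\le2$, set $\nu_\alpha(0)=0$ and
$$
\nu_\alpha(u)=|u|^\alpha\Big(1-i\operatorname{sgn}(u)\tan\frac{\pi\alpha}2\Big)\quad(\alpha\ne1),\qquad
\nu_1(u)=|u|+\frac{2i}{\pi}u\log|u|.
$$
For a finite measure $\mu$ on the unit sphere of a Euclidean space, $\mathcal S(\alpha,\mu,b)$ is the law with characteristic function
$$
s\mapsto\exp\Big(-\int\nu_\alpha(\langle s,r\rangle)\,\mu(dr)+i\langle b,s\rangle\Big).
$$
These are exactly the $\alpha$-stable laws, and for $\alpha<2$ the law determines $(\mu,b)$ [ST, Theorem 2.3.1].

Let $H$ be a probability measure on the unit sphere of $\mathrm{Herm}(N)$, and let $R\sim H$. Denote the laws of $\delta(R)$ and $\lambda(R)$ by $h_{\rm diag}$ and $h_{\rm eig}$. Let $g_\alpha$ be the image of $|t|^\alpha h_{\rm diag}(dt)$ under $t\mapsto t/|t|$. Put
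$$
y_1=0\quad(\alpha\ne1),\qquad y_1=-\frac2\pi\int t_1\log|t|\,h_{\rm diag}(dt)\quad(\alpha=1).
$$

### The main theorem

**Theorem A (domains of attraction).** *Let $0<\alpha\le2$ and let $H$ be invariant. Let $X_1,X_2,\dots$ be independent copies of an invariant random matrix $X$, with their eigenvalues ordered independently. For any sequences $B_m>0$ and $A_m\in\mathbb R$, the following are equivalent:*

1. $B_m^{-1}\sum_{j\le m}X_j-A_mI\ \Rightarrow\ \mathcal S(\alpha,H,0)$;
2. $B_m^{-1}\sum_{j\le m}\delta(X_j)-A_m\mathbf 1\ \Rightarrow\ \mathcal S(\alpha,g_\alpha,y_1\mathbf 1)$;
3. $B_m^{-1}\sum_{j\le m}\lambda(X_j)-A_m\mathbf 1\ \Rightarrow\ \mathcal S(\alpha,h_{\rm eig},0)$.

The other two main results of [KZ], the classification and the derivative principle, are Theorems B and C in Section 4.

### Previous results

Kieburg and Zhang [KZ, Theorem 3] proved Theorem A for $\alpha<2$, with an undetermined factor $C_m>0$ multiplying the left side of (3). They showed that one can take $C_m=1$ when the limiting matrix has nonvanishing trace. They conjectured that this is always possible [KZ, §5.1].

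Theorem A contains their theorem. Indeed, (1) gives their third statement with $C_m=1$. Conversely, their third statement is our (3) for the sequences $B_m/C_m$ and $C_mA_m$.

Theirs is the only earlier proof I know. It has three parts.

- The passage from diagonals to matrices uses their classification and their derivative principle. These rest on the Harish-Chandra–Itzykson–Zuber (HCIZ) integral and the spherical transform.
- The passage between matrices and eigenvalues uses Rvačeva's characterisation of multivariate domains of attraction [Rv], reformulated for invariant test functions.
- That characterisation does not record the norming constants, so a separate argument with traces is used to recover them. This is where $C_m$ arises.

Gaussian limits require another criterion and another proof [KZ, §5.3].

Earlier, Benaych-Georges [BG, Theorem 3.1] passed from sums of eigenvalue vectors to sums of matrices when the eigenvalues are i.i.d.; see also [CD], and [KZ2] for stable eigenvalue vectors. Our proof of (3)$\Rightarrow$(1) is his averaging argument.

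### What is new

We show that this averaging can be reversed, using one elementary estimate and an injectivity lemma. This replaces all three parts above, as well as the separate Gaussian proof.

The complete proof of Theorem A is in Sections 2 and 3. Its outside inputs are Lévy's continuity theorem, the Arzelà–Ascoli theorem, and the density of polynomials in Gaussian $L^2$. It uses no tail criterion, Lévy–Khintchine formula or explicit group integral. The norming constants are absorbed into the summands at the outset, so the conjecture $C_m=1$ needs no extra work.

Three constants in the arXiv version of [KZ] need correction. One is the sign of $y_1$, which is determined by (7) below. The other two are explained after Theorem B.

## 2. The averaging operator

For continuous $f:\mathbb R^N\to\mathbb C$, define
$$
Tf(S)=\mathbb E\,f\big(\delta(USU^*)\big),\qquad S\in\mathrm{Herm}(N).
$$
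This function is continuous and invariant. For $s\in\mathbb R^N$ we abbreviate $Tf(\operatorname{diag}s)$ to $Tf(s)$. Since $|\delta(USU^*)|\le|S|$, the operator $T$ preserves locally uniform convergence.

If $X$ is invariant, then
$$
X\overset d=UXU^*\overset d=U\operatorname{diag}(\lambda(X))\,U^*,\tag{1}
$$
because, given $X$, the Haar matrix absorbs a diagonalising unitary. Also,
$$
\operatorname{Tr}(\operatorname{diag}(s)X)=s\cdot\delta(X),\qquad
\operatorname{Tr}(SU\operatorname{diag}(x)U^*)=\delta(U^*SU)\cdot x.
$$
Hence, if $S$ has eigenvalues $s$,
$$
\mathbb E\,k(\operatorname{Tr}SX)=\mathbb E\,k(s\cdot\delta(X))=T\big[t\mapsto\mathbb E\,k(t\cdot\lambda(X))\big](S)\tag{2}
$$
for every continuous $k:\mathbb R\to\mathbb C$, provided $k$ or $X$ is bounded. In particular,
$$
\varphi_X(S)=\varphi_{\delta(X)}(s)=T\varphi_{\lambda(X)}(S).\tag{3}
$$

**Lemma 1.** *If $f$ is continuous, symmetric and of polynomial growth, and $Tf=0$, then $f=0$.*

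*Proof.* Let $G$ be a standard Gaussian vector in $\mathrm{Herm}(N)$. It is invariant. Its diagonal $\xi=\delta(G)$ is standard Gaussian and independent of the off-diagonal entries. Polynomials are dense in Gaussian $L^2$, so it suffices to show that $\mathbb E f(\xi)q(\xi)=0$ for every polynomial $q$. We use induction on $n=\deg q$. Since $f$ is symmetric, we may assume that $q$ is symmetric.

Expressing $q$ through power sums gives $q(\lambda(S))=Q(S)$, where $Q$ is an invariant polynomial of degree $n$ in the entries of $S$. Every monomial of $Q(G)-q(\xi)$ contains an off-diagonal coordinate. Therefore
$$
\mathbb E[Q(G)\mid\xi]=q(\xi)+p(\xi),\qquad\deg p<n,
$$
with $p=0$ if $n=0$. By invariance of $G$ and $Q$,
$$
0=\mathbb E[Tf(G)Q(G)]=\mathbb E[f(\xi)Q(G)]=\mathbb E f(\xi)q(\xi)+\mathbb E f(\xi)p(\xi).
$$
The last term vanishes by induction. ∎

## 3. Proof of Theorem A

The next lemma is standard; compare [Fe, §XVII.1].

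**Lemma 2.** *Let $\varphi_m$ be characteristic functions on a Euclidean space, and let $\psi$ be continuous with $\psi(0)=0$. Then $\varphi_m^m\to e^{-\psi}$ pointwise if and only if $m(1-\varphi_m)\to\psi$ locally uniformly.*

*Proof.* The "if" part is clear. Conversely, Lévy's theorem gives $\varphi_m^me^\psi\to1$ uniformly on any ball centred at $0$. For large $m$, let $\varepsilon_m$ be the principal logarithm of this function on the ball. Then $\varepsilon_m\to0$ uniformly. The continuous function $\varphi_me^{(\psi-\varepsilon_m)/m}$ takes values in the $m$th roots of unity and equals $1$ at $0$, so it is identically $1$. Thus $m(1-\varphi_m)=m(1-e^{-(\psi-\varepsilon_m)/m})\to\psi$ uniformly on the ball. ∎

**Proposition 3.** *Let $Z_m$ be invariant random matrices. Let $\psi:\mathbb R^N\to\mathbb C$ be continuous, symmetric and of polynomial growth, with $\psi(0)=0$. The following pointwise limits are equivalent:*
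$$
\text{(a)}\ \ \varphi_{Z_m}^m\to e^{-T\psi},\qquad
\text{(b)}\ \ \varphi_{\delta(Z_m)}^m\to e^{-T\psi},\qquad
\text{(c)}\ \ \varphi_{\lambda(Z_m)}^m\to e^{-\psi}.
$$

*Proof.* Statements (a) and (b) are equivalent by (3). Put
$$
z_m=\lambda(Z_m),\qquad\psi_m=m(1-\varphi_{z_m}).
$$
By (3), $T\psi_m=m(1-\varphi_{Z_m})$. By Lemma 2, it remains to prove that
$$
\psi_m\to\psi\ \text{ locally uniformly}\iff T\psi_m\to T\psi\ \text{ locally uniformly}.
$$
The forward implication was noted in Section 2. Assume the right side. Then
$$
\omega(r)=\sup_m\sup_{|S|\le r}|T\psi_m(S)|
$$
is finite for each $r$, and tends to $0$ as $r\to0$. We show that $(\psi_m)$ is locally bounded and equicontinuous.

First,
$$
\psi_m(s)+\psi_m(t)-\psi_m(s+t)=m\,\mathbb E(1-e^{is\cdot z_m})(1-e^{it\cdot z_m}).
$$
Cauchy–Schwarz and $|1-e^{iu}|^2=2(1-\cos u)$ give
$$
|\psi_m(s+t)-\psi_m(s)|\le|\psi_m(t)|+2\sqrt{|\psi_m(s)|\,|\psi_m(t)|}.\tag{4}
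$$
In particular, $\sqrt{|\psi_m|}$ is subadditive.

Next, let $r=|s|>0$ and write $s=a\mathbf 1+t$ with $t\perp\mathbf 1$. Since $\mathbf 1\cdot z_m=\operatorname{Tr}Z_m$,
$$
|\psi_m(a\mathbf 1)|=|T\psi_m(aI)|\le\omega(r).
$$
The law of $z_m$ is symmetric, so $\mathbb E[t\cdot z_m;\ r|z_m|\le1]=0$. Using $|e^{iu}-1-iu|\le u^2/2$, $|t|\le r$ and $|z_m|=|Z_m|$, we get
$$
|\psi_m(t)|\le2m\,\mathbb E\min(1,r^2|Z_m|^2).
$$
Let $E_1,\dots,E_{N^2}$ be an orthonormal basis of $\mathrm{Herm}(N)$. Apply the elementary inequality
$$
\min(1,u^2)\le7\Big(1-\frac{\sin u}u\Big)=7\int_0^1(1-\cos\tau u)\,d\tau
$$
to each coordinate $u=r\operatorname{Tr}E_kZ_m$. This gives
$$
|\psi_m(t)|\le14\sum_k\int_0^1\operatorname{Re}T\psi_m(\tau rE_k)\,d\tau\le14N^2\omega(r).
$$
Subadditivity now yields
$$
|\psi_m(s)|\le30N^2\omega(|s|).\tag{5}
$$

By (4), (5) and Arzelà–Ascoli, every subsequence of $(\psi_m)$ has a further subsequence converging locally uniformly to some $\psi'$. This limit is continuous and symmetric. It grows at most quadratically, because $\sqrt{|\psi'|}$ is subadditive. Finally $T\psi'=T\psi$, so $\psi'=\psi$ by Lemma 1. Hence $\psi_m\to\psi$ locally uniformly. ∎

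**Proof of Theorem A.** Apply Proposition 3 with
$$
Z_m=\frac X{B_m}-\frac{A_m}mI,\qquad\psi(s)=\int\nu_\alpha(s\cdot r)\,h_{\rm eig}(dr).
$$
The three $m$th powers are the characteristic functions of the three normalised sums, and $e^{-\psi}$ is that of $\mathcal S(\alpha,h_{\rm eig},0)$. Identity (2), applied to $R$ and $k=\nu_\alpha$, gives
$$
T\psi(S)=\int\nu_\alpha(\operatorname{Tr}SR)\,H(dR)=\int\nu_\alpha(s\cdot t)\,h_{\rm diag}(dt)\tag{6}
$$
when $S$ has eigenvalues $s$. So the limit in (a) is the characteristic function of $\mathcal S(\alpha,H,0)$.

For $t\ne0$, the definition of $\nu_\alpha$ gives
$$
\nu_\alpha(s\cdot t)=|t|^\alpha\nu_\alpha(s\cdot t/|t|)+1_{\{\alpha=1\}}\frac{2i}\pi(s\cdot t)\log|t|.\tag{7}
$$
Since $h_{\rm diag}$ is symmetric, the last integral in (6) equals $\int\nu_\alpha(s\cdot r)\,g_\alpha(dr)-iy_1\mathbf 1\cdot s$. So the limit in (b) is the characteristic function of $\mathcal S(\alpha,g_\alpha,y_1\mathbf 1)$. Lévy's theorem finishes the proof. ∎

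**Gaussian limits.** We have $\mathbb E|U_{11}|^4=2/(N(N+1))$ and $\mathbb E|U_{11}U_{12}|^2=1/(N(N+1))$. Hence $T$ sends $|s|^2$ to $(\operatorname{Tr}S^2+(\operatorname{Tr}S)^2)/(N+1)$. It sends $(\mathbf 1\cdot s)^2$ to $(\operatorname{Tr}S)^2$. Proposition 3 therefore applies with
$$
2\psi(s)=(N+1)\sigma^2|s|^2+(\beta-\sigma^2)(\mathbf 1\cdot s)^2,\qquad
2T\psi(S)=\sigma^2\operatorname{Tr}S^2+\beta(\operatorname{Tr}S)^2.
$$
This is the Gaussian theorem of [KZ, §5.3], now with common norming constants.

**Other symmetry classes.** The proofs of Proposition 3 and Theorem A apply unchanged to real symmetric matrices invariant under $\mathrm O(N)$. They also apply to quaternionic Hermitian matrices invariant under $\mathrm{Sp}(N)$, with $\operatorname{Re}\operatorname{Tr}$ in place of $\operatorname{Tr}$. In each case $N^2$ is replaced by the dimension of the matrix space.

## 4. The classification and the derivative principle

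Put
$$
\Delta(x)=\prod_{a<b}(x_b-x_a),\qquad M=\binom N2,\qquad\kappa=\prod_{j=0}^{N-1}j!.
$$
The following identity is a known form of the HCIZ formula; compare [Fa, CDKW].

**Lemma 4.** *For every $g\in C^M(\mathbb R^N)$ and $x\in\mathbb R^N$,*
$$
\Delta(x)\,T[\Delta(\partial)g](x)=\kappa\sum_\rho\operatorname{sgn}(\rho)\,g(x_\rho).\tag{8}
$$

*Proof.* For $g(x)=e^{s\cdot x}$ this is the HCIZ formula [HC, IZ]:
$$
\Delta(x)\Delta(s)\,\mathbb E\,e^{\operatorname{Tr}\operatorname{diag}(s)U\operatorname{diag}(x)U^*}=\kappa\det[e^{s_jx_k}]_{j,k}.
$$
Comparing Taylor coefficients in $s$ gives (8) for polynomials. The appendix also proves this case from scratch. Finally, polynomials approximate any $g\in C^M$ locally uniformly, together with its derivatives of order at most $M$. ∎

Substituting $g(x)=F(s\cdot x)$ will give the classification formula, and substituting $g=\Delta f$ will give the derivative principle. These substitutions replace the contour integrals and the inverse spherical transform used in [KZ].

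### Classification

Define
$$
J_\alpha(r,s)=\frac{\kappa\,\Gamma(\alpha+1)}{\Gamma(\alpha+1+M)}\sum_\rho\frac{\nu_\alpha(s\cdot r_\rho)(s\cdot r_\rho)^M}{\Delta(s)\Delta(r_\rho)}.
$$
The proof below shows that $J_\alpha$ extends continuously to all $(r,s)$. Put $\eta=\sum_{j=2}^{M+1}1/j$ and
$$
y_2=0\quad(\alpha\ne1),\qquad y_2=\frac{2\eta}{\pi N}\,\mathbb E\operatorname{Tr}R\quad(\alpha=1).
$$

**Theorem B** ([KZ, Theorem 2]). *Let $0<\alpha\le2$ and $\gamma>0$.*

*(i) Suppose $Y\sim\mathcal S(\alpha,\gamma H,Y_0)$ is invariant. Then $Y_0$ is scalar and $H$ can be chosen invariant. For $\alpha<2$, $H$ is necessarily invariant.*

*(ii) For invariant $H$ and $y_0\in\mathbb R$, the following are equivalent:*

*(a) $Y\sim\mathcal S(\alpha,\gamma H,y_0I)$.*

*(b) $Y$ is invariant and*
$$
\varphi_{\delta(Y)}(s)=\exp\Big(-\gamma\int\nu_\alpha(s\cdot t)\,h_{\rm diag}(dt)+iy_0\,\mathbf 1\cdot s\Big).
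$$

*(c) $Y$ is invariant and, whenever $S$ has eigenvalues $s$,*
$$
\varphi_Y(S)=\exp\Big(-\gamma\int J_\alpha(r,s)\,h_{\rm eig}(dr)+i(y_0+\gamma y_2)\,\mathbf 1\cdot s\Big).
$$

*Proof.* (i) As in [KZ], we average the exponent. The function $-\gamma\,\mathbb E\nu_\alpha(\operatorname{Tr}SR)+i\operatorname{Tr}Y_0S$ is the unique continuous logarithm of $\varphi_Y$ vanishing at $0$, so it is invariant. Averaging it over conjugations replaces $R$ by $URU^*$ and $Y_0$ by $(\operatorname{Tr}Y_0/N)I$. For $\alpha<2$, the parameters are unique, so neither $H$ nor $Y_0$ has changed. For $\alpha=2$, $Y_0=\mathbb EY$ has not changed.

(ii) The characteristic function in (a) is invariant. Hence (a) and (b) are equivalent by (3) and (6).

For (c), put
$$
F(u)=\frac{\Gamma(\alpha+1)}{\Gamma(\alpha+1+M)}\,u^M\nu_\alpha(u).
$$
For integers $k\ge1$ and all real $u$,
$$
(u^k\nu_\alpha(u))'=(k+\alpha)u^{k-1}\nu_\alpha(u)+1_{\{\alpha=1\}}\frac{2i}\pi u^k.
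$$
Thus $F\in C^M$ and
$$
F^{(M)}(u)=\nu_\alpha(u)+1_{\{\alpha=1\}}\frac{2i\eta}\pi u.
$$
Taking $g(x)=F(s\cdot x)$ in (8) gives
$$
J_\alpha(r,s)=\mathbb E\,F^{(M)}\big(\operatorname{Tr}SU\operatorname{diag}(r)U^*\big).
$$
The right side is continuous in $(r,s)$, which provides the extension. Integrate against $h_{\rm eig}$, using (1) and $\mathbb ER=(\mathbb E\operatorname{Tr}R/N)I$:
$$
\int J_\alpha(r,s)\,h_{\rm eig}(dr)=\mathbb E\,\nu_\alpha(\operatorname{Tr}SR)+iy_2\,\mathbf 1\cdot s.
$$
So (a) and (c) prescribe the same characteristic function. ∎

The statement in [KZ] has $N!\,\kappa$ in place of $\kappa$ and omits $y_2$. Both corrections can be checked with $N=2$ and $r=s=(1,0)$. The trace is then uniform on $[0,1]$, and
$$
J_\alpha(r,s)=\frac{\nu_\alpha(1)}{\alpha+1},\qquad
\int_0^1\nu_\alpha(u)\,du=\frac{\nu_\alpha(1)}{\alpha+1}-1_{\{\alpha=1\}}\frac i{2\pi}.
$$

### Derivative principle

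For densities, this principle appears in [Fa, CDKW, MZB, KZ1]. Define
$$
Df=\frac{\Delta(\partial)(\Delta f)}{N!\,\kappa},\qquad
K(x,s)=\mathbb E\,e^{i\operatorname{Tr}\operatorname{diag}(s)U\operatorname{diag}(x)U^*}.
$$

**Theorem C** ([KZ, Theorem 1]). *Let $X$ be any invariant random matrix, and let $w$ be the law of $\delta(X)$. Then*
$$
\mathbb E\,f(\lambda(X))=\int Df\,dw\quad\text{for every Schwartz function }f.\tag{9}
$$
*The spherical transform $\mathbb EK(\lambda(X),s)$ equals the Fourier transform of $w$. Any finite Borel measure satisfying (9) agrees with $w$ on symmetric test functions. In particular, $w$ is the only finite symmetric solution.*

Agreement on symmetric test functions is the uniqueness "in distribution" of [KZ]. Finiteness is needed, since for $N\ge2$ adding Lebesgue measure to $w$ preserves (9).

*Proof.* The identity between the transforms is (3). Taking $g=\Delta f$ in (8) gives
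$$
TDf(x)=\frac1{N!}\sum_\rho f(x_\rho),
$$
first when $\Delta(x)\ne0$ and then everywhere by continuity. Set $x=\lambda(X)$ and take expectations. By (1), this is (9).

Now let a finite measure $w'$ satisfy (9), and fix $s$ with $\Delta(s)\ne0$. By (8),
$$
\Delta(x)K(x,s)=\frac\kappa{\Delta(is)}\sum_\rho\operatorname{sgn}(\rho)\,e^{is\cdot x_\rho}.
$$
This function of $x$ and all its derivatives are bounded. Choose $\chi\in C_c^\infty(\mathbb R^N)$ with $\chi(0)=1$, and put $f_\varepsilon(x)=\chi(\varepsilon x)K(x,s)$. By the Leibniz rule, $Df_\varepsilon$ converges boundedly to $\frac1{N!}\sum_\rho e^{is\cdot x_\rho}$ as $\varepsilon\to0$. Hence (9) gives
$$
\int\frac1{N!}\sum_\rho e^{is\cdot x_\rho}\,w'(dx)=\mathbb EK(\lambda(X),s)=\varphi_{\delta(X)}(s).
$$
By continuity this holds for all $s$. So the symmetrisation of $w'$ is $w$. ∎

## Appendix. A direct proof of (8) for polynomials

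This appendix removes the appeal to the HCIZ formula in Section 4. It is not needed for Theorem A. The argument is essentially Harish-Chandra's [HC]; see also [Mc, Mi]. All polynomials here are real.

Let $L$ and $\ell$ be the Laplacians of $\mathrm{Herm}(N)$ and $\mathbb R^N$. For invariant polynomials $P,Q$, let $p,q$ be their restrictions to diagonal matrices. Every symmetric polynomial is such a restriction. Put $WP=\Delta p$.

**Step 1: $W(LP)=\ell(WP)$.** Let $x$ have distinct coordinates. Each pair $a<b$ contributes two off-diagonal vectors $E$ to the standard orthonormal basis of $\mathrm{Herm}(N)$. A $2\times2$ computation shows that, for either one, $\operatorname{diag}(x)+\tau E$ has eigenvalues
$$
x+\frac{\tau^2}2\,\frac{e_a-e_b}{x_a-x_b}+O(\tau^4).
$$
Therefore
$$
LP(\operatorname{diag}x)=\ell p+2\sum_{a<b}\frac{(\partial_a-\partial_b)p}{x_a-x_b}=\frac{\ell(\Delta p)}\Delta.
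$$
The last equality uses $\ell\Delta=0$, which holds because $\ell\Delta$ is antisymmetric of degree less than $M$.

**Step 2: $W(Q(\partial)P)=q(\partial)WP$.** We may take $Q$ homogeneous of degree $n$. For each orthonormal coordinate $v$, we have $[L,v]=2\partial_v$ and $[L,\partial_v]=0$. So the $n$-fold commutator of $L$ with multiplication by $Q$ is $2^nn!\,Q(\partial)$. The same holds for $\ell$ and $q$. The claim follows from Step 1 and $W(QP)=q\,WP$.

**Step 3: $TD$ is the identity on symmetric polynomials.** Apply $\Delta(\partial)$ to Step 2 and evaluate at $0$. Since $\Delta(\partial)\Delta=N!\,\kappa$, we get
$$
(Q(\partial)P)(0)=(q(\partial)Dp)(0).
$$
Take $P=Tf$, with $f$ a symmetric polynomial. As $Q(\partial)$ commutes with conjugations, the left side is $(Q(\partial)(f\circ\delta))(0)=(q(\partial)f)(0)$. Thus the symmetric polynomial $h=DTf-f$ satisfies $(q(\partial)h)(0)=0$ for all symmetric $q$. Choosing $q=h$ gives $h=0$.

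Both $D$ and $T$ preserve the finite-dimensional space of symmetric polynomials of degree at most $n$. So $DT=\mathrm{id}$ implies $TD=\mathrm{id}$.

**Step 4.** The antisymmetrisation of a polynomial $g$ has the form $\Delta p$ with $p$ symmetric. The symmetrisation of $\Delta(\partial)g$ is then $N!\,\kappa\,Dp$. Symmetrising a function does not change its image under $T$, because permutation matrices are unitary. Hence
$$
\Delta(x)\,T[\Delta(\partial)g](x)=N!\,\kappa\,\Delta(x)p(x)=\kappa\sum_\rho\operatorname{sgn}(\rho)\,g(x_\rho).\qquad∎
$$
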